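\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\stab}{stab}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\stX}{\mathscr{X}}
\newcommand{\stY}{\mathscr{Y}}
\newcommand{\stZ}{\mathscr{Z}}
\newcommand{\stW}{\mathscr{W}}
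\newcommand{\stG}{\mathscr{G}}
\newcommand{\stP}{\mathscr{P}}
\newcommand{\coho}{\mathcal{H}}
\newcommand{\LD}{\mathbf{L}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\gitq}{/\!\!/}

\begin{document}

\title[An elementary proof of Luna's fundamental lemma]{An elementary proof of Luna's fundamental lemma for stacks with good moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Rydh's generalization of Luna's fundamental lemma, including the non-noetherian case and the descent of properties. The main new step is a Nakayama lemma for finitely generated algebras. It is proved with Cramer's rule and takes the place of Zariski's main theorem.
\end{abstract}

\maketitle

\section*{Introduction}

Consider a morphism $f\colon X\to Y$ of affine varieties, equivariant for a linearly reductive group $G$. When is $f$ a base change of $X\gitq G\to Y\gitq G$? For \'etale $f$, this is answered by Luna's fundamental lemma~\cite{luna}, which Alper extended to stacks with good moduli spaces~\cite[Thm.~6.10]{alper-local}; see also~\cite[Thm.~3.14]{AHR-etale}. Edidin treated regular immersions~\cite{edidin}, and Abramovich and Temkin treated arbitrary $f$ for diagonalizable $G$~\cite{AT}. Rydh then found a common generalization~\cite[Thm.~A]{rydh}. The aim of this note is to give a simpler proof of his theorem.

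\subsection*{The main theorem}
Each fiber of a good moduli space $\pi_X\colon\stX\to X$ has exactly one closed point, called \emph{special}. We write $x_0$ for the special point above $x\in|X|$ and $i_{x_0}\colon\stG_{x_0}\to\stX$ for its residual gerbe. A morphism $f\colon\stX\to\stY$ of stacks with good moduli spaces gives rise to morphisms
\[
g\colon X\to Y,\qquad \rho\colon\stX\to\stY\times_YX,\qquad \varphi\colon I_\stX\to f^*I_\stY,
\]
where $I$ denotes inertia.

\begin{definition*}
The morphism $f$ is \emph{strong} when $\rho$ is an isomorphism, and \emph{special} when images of special points are special. It is \emph{fiberwise stabilizer preserving} at $y\in|\stY|$ when $\varphi$ is invertible over $f^{-1}(\stG_y)$, and \emph{pointwise stabilizer preserving} at $x\in|\stX|$ when $\varphi$ is invertible over $\stG_x$.
\end{definition*}

If $X$ or $Y$ is not quasi-separated, conditions on residual gerbes are to be read on affine \'etale charts of $X$ and $Y$.

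\begin{theoremalpha}[Rydh]\label{T:main}
Let $\pi_X\colon\stX\to X$ and $\pi_Y\colon\stY\to Y$ be good moduli spaces with affine diagonals, and let $f\colon\stX\to\stY$ be a morphism. Suppose that $f$ is locally of finite presentation, or that both stacks are locally noetherian. For $f$ to be strong, it is necessary and sufficient that
\begin{enumerate}[\upshape(i)]
\item $f$ is special;
\item $f$ is fiberwise stabilizer preserving at all special points of $\stY$; and
\item $\coho^{-1}(\LD i_{x_0}^*\LL_f)$ is trivial for all special points $x_0$ of $\stX$.
\end{enumerate}
When $f$ is strong, each of the following properties passes from $f$ to $g$:
\begin{enumerate}[\upshape(a)]
\item regular, smooth, \'etale, open immersion;
\item unramified, closed immersion, locally closed immersion, quasi-regular immersion, Koszul-regular immersion, monomorphism;
\item flat, syntomic, local complete intersection, quasi-finite, finite, locally of finite presentation.
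\end{enumerate}
The criterion simplifies in three cases.
\begin{enumerate}[\upshape(1)]
\item Condition {\upshape(i)} can be omitted when $\pi_Y$ is a coarse moduli space.
\item When the fibers of $f$ are reduced, as they are in {\upshape(a)} and {\upshape(b)}, condition {\upshape(ii)} can be weakened to: $f$ is pointwise stabilizer preserving at all points lying over special points of $\stY$.
\item Condition {\upshape(iii)} can be omitted when $f$ is flat.
\end{enumerate}
\end{theoremalpha}

Most of the difficulty lies in showing that $\rho$ is a closed immersion. One would like to apply Nakayama's lemma to $\rho_*\sO_\stX$, but this sheaf is not known to be a module of finite type. The following result says that finite generation as an \emph{algebra} is enough.

\begin{theoremalpha}\label{T:nakayama}
Let $\stW$ be a cohomologically affine stack and $\sA$ a quasi-coherent $\sO_\stW$-algebra of finite type. Suppose that $\sO_\stW\to\sA$ is bijective on global sections, and is an isomorphism on the residual gerbe of every closed point. Then $\sO_\stW\to\sA$ is surjective.
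\end{theoremalpha}

To prove this, we take a generating submodule $\sF\ni1$ of finite type and consider the sections $s$ of $\sA$ with $s\sF^{n+1}\subseteq\sF^n$ for some $n$. On a chart at any closed point, a determinant provides such a section that does not vanish at the point. Exactness of global sections then shows that $1$ is such a section, and so $\sA=\sF^n$.

\subsection*{Comparison with earlier proofs}
Like Rydh, we show in turn that $\rho$ is affine, a closed immersion and an isomorphism. Each step becomes a short direct argument.
\begin{itemize}
\item For affineness, \cite{rydh} quotes a criterion from~\cite{AHR-etale}. We prove what is needed by observing that $f_*$ is faithful (Lemma~\ref{L:affine}).
\item For the second step, \cite{rydh} compactifies $\rho$ by Zariski's main theorem for stacks and then removes the boundary. This is also the classical method, cf.~\cite[Lem.~2]{timashev}, whereas \cite{AT} passes to completions. The proof of Theorem~\ref{T:nakayama} uses no compactification, normalization or completion.
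\item For the last step, a single exact sequence shows that (iii) is both necessary and sufficient (Proposition~\ref{P:cotangent}). This replaces the theory of $n$-strong and $n$-$\LL$-strong morphisms and their compositions.
\end{itemize}
We also descend flatness and finiteness conditions by hand, without the descent theorem for pure ring maps.

Beyond basic facts on stacks and good moduli spaces, the criterion rests on two general results, Serre's criterion and the existence of enough subsheaves of finite type (\S\ref{SS:general}). Both also underlie the proof in~\cite{rydh}. The pointwise refinement~\cite[Thm.~4.2]{rydh} and the results on sheaves and complexes in that paper are separate statements, which we do not treat.

\subsection*{Overview}
Section~\ref{S:gms} collects the background. Section~\ref{S:closed} proves Theorem~\ref{T:nakayama} and deduces from (i) and (ii) that $\rho$ is a closed immersion. Condition (iii) is the subject of Section~\ref{S:cotangent}. Theorem~\ref{T:main} is proved in Section~\ref{S:proof}, apart from the descent of regular immersions and local complete intersections, which occupies Section~\ref{S:lci}.

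\subsection*{Attribution}
Lemmas~\ref{L:counit} and~\ref{L:reduced}, the finite presentation of $\rho$, and the arguments for immersions and local complete intersections are adapted from~\cite{rydh}. Lemma~\ref{L:noetherian} and its proof are due to Alper, Hall and Rydh. The use of the counit $f^*f_*\to\mathrm{id}$ to detect (quasi-)affineness comes from Gross~\cite{gross}. Lemma~\ref{L:cramer} is a weak form of the \'etale-local structure of unramified morphisms~\cite[\S18.4]{ega}, and the determinant in its proof is the classical Bezoutian. The sheaf $\sC$ in the proof of Theorem~\ref{T:nakayama} plays the part of the ideal of the boundary in the classical argument.

\section{Good moduli spaces}\label{S:gms}

In this section we fix notation and list the facts that we use. All sheaves are quasi-coherent. A stack is \emph{cohomologically affine} if it is quasi-compact and quasi-separated and the global section functor $\Gamma$ is exact.

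\subsection{Two general results}\label{SS:general}
A cohomologically affine algebraic space is affine. This is \emph{Serre's criterion}~\cite[Prop.~3.3]{alper-good}.

On a quasi-compact and quasi-separated stack, any sheaf is the directed union of its subsheaves of finite type; see \cite[Prop.~15.4]{LMB} for noetherian stacks and \cite{rydh-approx} in general. Hence an algebra of finite type is generated by a submodule of finite type.

\subsection{Gerbes}
A gerbe $\stG$ over a field $k$ is smooth over $k$. After a field extension it becomes $BH$, and sheaves become representations of $H$. So all sheaves on $\stG$ are flat, and $\sO_\stG$ has no proper non-zero subsheaf. A sheaf is \emph{trivial} if it is free. Equivalently, it is globally generated, or $H$ acts trivially on it. Triviality passes to subsheaves and quotients, and also to extensions if $\stG$ is cohomologically affine.

\subsection{Special points}\label{SS:special}
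A good moduli space $\pi\colon\stX\to X$ is surjective and universally closed, and its base changes are good moduli spaces~\cite[Prop.~4.7, Thm.~4.16]{alper-good}. (For $X$ not quasi-separated, stability under base change is part of the definition~\cite{AHR-etale}.) When $X=\Spec A$, being a good moduli space means that $\stX$ is cohomologically affine with $\Gamma(\sO_\stX)=A$. We assume this for the rest of the section.

The gerbe $\stG_{x_0}$ is the reduced closed substack of $\pi^{-1}(x)$ supported at $x_0$, and it is a gerbe over $\kappa(x)$. After a field extension it is still closed and still has one point. Hence a point of $\stX\times_XX'$ is special exactly when its image in $\stX$ is special.

A closed subset that meets $\pi^{-1}(x)$ contains $x_0$. Since $\pi$ is closed, it follows that every neighborhood of $x_0$ contains the preimage of a neighborhood of $x$, and that the closed points of $\stX$ are the special points above closed points of $X$. We also get \emph{Nakayama's lemma}: a sheaf of finite type is zero if it restricts to zero on the residual gerbes of all closed points.

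\subsection{Global sections}
For a sheaf $\sF$ and an $A$-module $M$, a free presentation of $M$ gives
\begin{equation}\label{E:projection}
\Gamma(\sF\otimes_AM)=\Gamma(\sF)\otimes_AM.
\end{equation}

\begin{lemma}\label{L:counit}
Let $x_0$ be a special point. The counit $\epsilon\colon\Gamma(\sF)\otimes_A\sO_\stX\to\sF$ is surjective on $\stG_{x_0}$ if and only if $i_{x_0}^*\sF$ is trivial.
\end{lemma}
\begin{proof}
Applying $\Gamma$ to the surjection $\sF\otimes_A\kappa(x)\to(i_{x_0})_*i_{x_0}^*\sF$ shows that $\Gamma(\sF)$ spans $\Gamma(i_{x_0}^*\sF)$ over $\kappa(x)$. So the image of $i_{x_0}^*\epsilon$ is the subsheaf of $i_{x_0}^*\sF$ generated by its global sections.
\end{proof}

\begin{lemma}[{\cite[Thm.~A.1]{AHR-luna}}]\label{L:noetherian}
If $\stX$ is noetherian with affine diagonal, then $A$ is noetherian and $\pi$ is of finite type.
\end{lemma}
\begin{proof}
By~\eqref{E:projection}, $\Gamma(\mathfrak a\sO_\stX)=\mathfrak a$ for every ideal $\mathfrak a\subseteq A$, so $A$ is noetherian. Let $p\colon\Spec R\to\stX$ be a smooth presentation. It is affine, so $p_*\sO$ is a quotient of $\Sym\sF$ for some coherent $\sF$. The first claim, applied to $\Spec_\stX\Sym\sF$, shows that the graded ring $\Gamma(\Sym\sF)$ is noetherian. It is therefore finitely generated over $A$, and so is its quotient $R$.
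\end{proof}

\section{Affine morphisms and closed immersions}\label{S:closed}

In this section we prove Theorem~\ref{T:nakayama} and apply it to $\rho$.

\subsection{Affineness}

\begin{lemma}\label{L:affine}
Let $f\colon\stX\to\stY$ be a morphism of cohomologically affine stacks with affine diagonals. If the homomorphism of group schemes $\stab(x_0)\to\stab(f(x_0))$ is injective for every closed point $x_0$, then $f$ is affine.
\end{lemma}
\begin{proof}
For an affine scheme $U$ over $\stY$, the stack $\stX\times_\stY U$ is affine over $\stX$, hence cohomologically affine. Thus $f_*$ is exact, and by Serre's criterion $f$ is affine as soon as it is representable. For a closed point $x_0$, the same argument shows that the representable morphism $f\circ i_{x_0}$ is affine.

A sheaf $\sF\neq0$ on $\stX$ has a non-zero subsheaf of finite type. By Nakayama's lemma it therefore has a non-zero subquotient $(i_{x_0})_*\sE$ with $x_0$ closed. As $f\circ i_{x_0}$ is affine, $f_*(i_{x_0})_*\sE\neq0$, and so $f_*\sF\neq0$. It follows that the counit $\epsilon\colon f^*f_*\sF\to\sF$ is surjective for every $\sF$: the map $f_*\epsilon$ has a section, so $f_*\coker\epsilon=0$.

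Take $\sF=p_*\sO_V$, where $p\colon V\to\stX$ is a smooth presentation with $V$ affine. Both $p$ and $fp$ are affine, and $\Spec_\stX\epsilon$ is the graph $V\to V\times_\stY\stX$ of $p$. The graph is thus a closed immersion. It is also the pull-back of $\Delta_f$ along the smooth cover $V\times_\stY\stX\to\stX\times_\stY\stX$. Hence $\Delta_f$ is a closed immersion and $f$ is representable.
\end{proof}

\subsection{Proof of Theorem~\ref{T:nakayama}}
We start with the local input.

\begin{lemma}\label{L:cramer}
Let $S$ be a finitely generated $R$-algebra and $u\in\Spec R$ a point with $S\otimes_R\kappa(u)=\kappa(u)$. After base change to an affine \'etale neighborhood of $u$, there is an element $e\in S$ with non-zero image in $\kappa(u)$ such that $eS=eR$.
\end{lemma}
\begin{proof}
Write $S=R[t_1,\dots,t_r]/\mathfrak a$, and let $b\in S^r$ and $\bar b\in\kappa(u)^r$ be the images of $t$. The image of $\mathfrak a$ in $\kappa(u)[t]$ generates the maximal ideal of $\bar b$. We can thus choose $h=(h_1,\dots,h_r)$ in $\mathfrak a$ whose Jacobian determinant $\delta$ satisfies $\delta(\bar b)\neq0$. Then $R[t,\delta^{-1}]/(h)$, with the point $\bar b$, is an \'etale neighborhood of $u$. After this base change, $h$ has a zero $a\in R^r$ lifting $\bar b$.

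Write $h(t)=M(t)(t-a)$ with $M$ a square matrix over $R[t]$. Then $M(a)$ is the Jacobian matrix of $h$ at $a$, so $e=\det M(b)$ has image $\delta(\bar b)\neq0$ in $\kappa(u)$. Since $M(b)(b-a)=h(b)=0$, Cramer's rule gives $eb_i=ea_i$ for all $i$. Hence $eS=eR$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:nakayama}]
Choose a submodule $\sF\subseteq\sA$ of finite type that contains $1$ and generates $\sA$ as an algebra. Its powers $\sF\subseteq\sF^2\subseteq\cdots$ are of finite type and exhaust $\sA$. Define $\sO_\stW$-submodules of $\sA$ by
\[
\sC_n=\{s\in\sA : s\sF^{n+1}\subseteq\sF^n\},\qquad \sC=\bigcup_{n\geq1}\sC_n.
\]
The union is increasing. On a chart where $m_1,\dots,m_l$ generate $\sF^{n+1}$, the module $\sC_n$ is the kernel of $(m_1,\dots,m_l)\colon\sA\to(\sA/\sF^n)^{\oplus l}$. It thus commutes with flat base change and is quasi-coherent.

Let $w$ be a closed point of $\Spec\Gamma(\sO_\stW)$ and $w_0$ the closed point above it. Choose a smooth morphism $\Spec R\to\stW$ and a point $u\in\Spec R$ above $w_0$, and let $S=\sA(\Spec R)$. By hypothesis $S\otimes_R\kappa(u)=\kappa(u)$, so after refining the chart we have an element $e$ as in Lemma~\ref{L:cramer}. Pick $n$ with $e\in\sF^n$. On the chart,
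\[
e\sF^{n+1}\subseteq eS=eR\subseteq\sF^n,
\]
so $e$ is a section of $\sC$. Therefore the map
\[
\sC\to(i_{w_0})_*i_{w_0}^*\sA=(i_{w_0})_*\sO_{\stG_{w_0}}
\]
is non-zero, hence surjective. As $\Gamma$ is exact, $\Gamma(\sC)\to\kappa(w)$ is surjective.

Now $\Gamma(\sC)$ is an ideal of $\Gamma(\sA)=\Gamma(\sO_\stW)$, and we have shown that it lies in no maximal ideal. So $1\in\Gamma(\sC)$, and by quasi-compactness $1\in\Gamma(\sC_n)$ for some $n$. This means that $\sF^{n+1}=\sF^n$, whence $\sA=\sF^n$ is a module of finite type. The cokernel of $\sO_\stW\to\sA$ then vanishes by Nakayama's lemma.
\end{proof}

\begin{remark}
Finite generation cannot be dropped. On $[\Aff^1/\mathbb G_m]$, the graded square-zero extension $k[t]\oplus k[t^{\pm1}]/k[t]$ satisfies all the other hypotheses.
\end{remark}

\subsection{Special and stabilizer preserving morphisms}
By the \emph{affine case} we mean the setting of Theorem~\ref{T:main} with $X=\Spec B$ and $Y=\Spec A$. We then write $\stW=\stY\times_YX$ and $\sB=f_*\sO_\stX$.

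\begin{proposition}\label{P:closed}
In the affine case, {\upshape(i)} and {\upshape(ii)} imply that $f$ is affine and that $\rho$ is a closed immersion of finite presentation.
\end{proposition}
\begin{proof}
Closed points are special, so $f$ is affine by Lemma~\ref{L:affine}. Thus $\rho$ is the spectrum of the counit $\epsilon\colon B\otimes_A\sO_\stY\to\sB$. It is of finite type because $f$ or $\pi_X$ is (Lemma~\ref{L:noetherian}).

Let $w_0\in|\stW|$ be a closed point, with images $x\in X$ and $y_0\in|\stY|$. The point $y_0$ is special. After a field extension, $f^{-1}(\stG_{y_0})\to\stG_{y_0}$ has the form $[\Spec D/H]\to BH$. Condition (ii) says that the stabilizer group scheme of the action is all of $H\times\Spec D$, that is, $H$ acts trivially on $D$. So $i_{y_0}^*\sB$ is trivial and $i_{y_0}^*\epsilon$ is surjective (Lemma~\ref{L:counit}). In particular, $\rho^{-1}(\stG_{w_0})\to\stG_{w_0}$ is a closed immersion. By (i), $\rho(x_0)$ is special, hence equal to $w_0$. This closed immersion therefore has non-empty source and is an isomorphism. Since $\Gamma(\sO_\stW)=B=\Gamma(\sO_\stX)$, Theorem~\ref{T:nakayama} applies to $\rho_*\sO_\stX$, and $\rho$ is a closed immersion.

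If $\stX$ and $\stY$ are noetherian, then so is $\stW$ by Lemma~\ref{L:noetherian}, and we are done. Otherwise $f$ is of finite presentation. As $\epsilon$ is surjective, there is a map $A[t_1,\dots,t_n]\to B$ for which $\sO_\stY[t_1,\dots,t_n]\to\sB$ is surjective. Applying $\Gamma$ shows that $B$ is of finite type over $A$. Then $\stW\to\stY$ is of finite type, so $\rho$ is of finite presentation.
\end{proof}

\begin{lemma}\label{L:reduced}
In the affine case, suppose that $f$ is special, has reduced fibers, and is pointwise stabilizer preserving at all points over special points. Then {\upshape(ii)} holds.
\end{lemma}
\begin{proof}
By Lemma~\ref{L:affine}, $f$ is affine, so $\varphi$ is a closed immersion. Let $y_0$ be special and write $I_{\stG_{y_0}}=\Spec\sE$. Over the reduced stack $\stZ=f^{-1}(\stG_{y_0})$, the map $\varphi$ is given by an ideal of $f^*\sE$. Let $s$ be a section of this ideal on a smooth affine chart of $\stZ$. By hypothesis, $s$ vanishes in every fiber of $f^*\sE$. It lies in $f^*\sE'$ for some vector bundle $\sE'\subseteq\sE$, and it vanishes in every fiber of $f^*\sE'$ because $\sE/\sE'$ is flat. The chart is reduced, so $s=0$.
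\end{proof}

\section{Cotangent complexes}\label{S:cotangent}

In this section we identify condition (iii) with the vanishing of the ideal of $\rho$.

\begin{proposition}\label{P:cotangent}
In the affine case, assume {\upshape(i)} and {\upshape(ii)}. Then $f$ is strong if and only if {\upshape(iii)} holds. If $f$ is flat, then it is strong.
\end{proposition}
\begin{proof}
Write $B=P/J$, where $P$ is a polynomial ring over $A$ in possibly infinitely many variables. Let $q\colon\stP\to\stY$ be the base change of $\Spec P\to Y$. Proposition~\ref{P:closed} gives closed immersions $\stX\subseteq\stW\subseteq\stP$, and $\stX$ and $\stW$ have the same special points. Let $\sK\subseteq\sO_\stP$ be the ideal of $\stX$. Then $\Gamma(\sK)=J$, so the cokernel of the counit of $\sK$ is $\sK/J\sO_\stP$. This is the ideal of $\rho$, which is of finite type. By Nakayama's lemma on $\stW$ and Lemma~\ref{L:counit} on $\stP$,
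\begin{equation}\label{E:criterion}
f\text{ is strong}\iff i_{x_0}^*\sK\text{ is trivial for all special }x_0\in|\stX|.
\end{equation}

The complex $\LL_q$ is the free module $\Omega_{P/A}\otimes_P\sO_\stP$ in degree $0$, and $\tau^{\geq-1}\LL_{\stX/\stP}=(\sK/\sK^2)[1]$. The transitivity triangle of $\stX\to\stP\to\stY$ thus yields an exact sequence
\[
0\to\coho^{-1}(\LD i_{x_0}^*\LL_f)\to i_{x_0}^*\sK\to\Omega_{P/A}\otimes_P\sO_{\stG_{x_0}}.
\]
The last term is trivial, and triviality on $\stG_{x_0}$ passes to subsheaves and extensions. So the first term is trivial exactly when the second is, which proves the first claim.

Suppose that $f$ is flat and let $y_0=f(x_0)$. Then the sequence
\[
0\to q_*\sK\to P\otimes_A\sO_\stY\to\sB\to0
\]
stays exact on $\stG_{y_0}$, so $i_{y_0}^*q_*\sK$ is trivial. Its pull-back to $\stG_{x_0}$ surjects onto $i_{x_0}^*\sK$ because $q$ is affine, and~\eqref{E:criterion} applies.
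\end{proof}

\section{Proof of the main theorem}\label{S:proof}

In this section we descend most of the properties and assemble the proof. All the properties are \'etale-local on $Y$. When $Y=\Spec A$, we fix a smooth presentation $U=\Spec A'\to\stY$ and use two observations.

\begin{lemma}\label{L:presentation}\leavevmode
\begin{enumerate}[\upshape(i)]
\item A complex of $A$-modules $M_1\to M_2\to M_3$ is exact if it becomes exact after tensoring with $A'$.
\item For each $y\in Y$ there is a point $u\in U$ above $y_0$ with $\kappa(u)/\kappa(y)$ finite and separable.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), the complex $\pi_Y^*M_\bullet$ is exact, and hence so is $\Gamma(\pi_Y^*M_\bullet)=M_\bullet$. For (ii), note that $U\times_\stY\stG_{y_0}$ is a non-empty closed subscheme of $U_y$ that is smooth over $\kappa(y)$.
\end{proof}

\begin{proposition}\label{P:properties}
Let $g\colon X\to Y$ be a morphism of algebraic spaces and $f\colon\stX\to\stY$ its base change along a good moduli space $\stY\to Y$. The following properties pass from $f$ to $g$:
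\begin{enumerate}[\upshape(i)]
\item locally of finite type, locally of finite presentation, flat;
\item regular, smooth, \'etale, syntomic, unramified, locally quasi-finite;
\item quasi-compact, quasi-separated, quasi-finite, affine, finite, closed immersion, isomorphism, monomorphism, open immersion, immersion.
\end{enumerate}
\end{proposition}
\begin{proof}
We may take $Y=\Spec A$, and in (i) and (ii) also $X=\Spec B$. The morphism $g'\colon X\times_YU\to U$ is a smooth base change of $f$ and has the property in question.

(i) If $g'$ is of finite type, some map $P=A[t_1,\dots,t_n]\to B$ becomes surjective over $A'$. It is then surjective by Lemma~\ref{L:presentation}(i). If $g'$ is of finite presentation, then $P/J\to B$ becomes bijective over $A'$ for some finitely generated ideal $J$ inside the kernel, and so it is bijective.

Let $f$ be flat, let $M\to N$ be an injection of $A$-modules, and let $\sK=\ker(\pi_Y^*M\to\pi_Y^*N)$. Then $\Gamma(\sK)=0$. By flatness, $\sK\otimes_AB$ is the kernel of $\pi_Y^*(M\otimes_AB)\to\pi_Y^*(N\otimes_AB)$. By~\eqref{E:projection}, the kernel of $M\otimes_AB\to N\otimes_AB$ is $\Gamma(\sK)\otimes_AB=0$.

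(ii) Each of these properties consists of properties from (i) and a condition on the fibers that descends along finite separable field extensions. By Lemma~\ref{L:presentation}(ii), every fiber of $g$ becomes a fiber of $g'$ after such an extension.

(iii) Quasi-compactness descends because $\pi_X$ is surjective. The diagonal $\Delta_f$ is the base change of $\Delta_g$ along the good moduli space $\stX\times_\stY\stX\to X\times_YX$, so quasi-separatedness descends too. With (ii), this covers quasi-finiteness.

If $f$ is affine, then $\Gamma(X,-)=\Gamma(\stX,\pi_X^*-)$ is right exact, so $X=\Spec B$ by Serre's criterion. Lemma~\ref{L:presentation}(i), applied to a suitable map $A^n\to B$ or to $A\to B$, now handles finite morphisms, closed immersions and isomorphisms. Monomorphisms follow by passing to diagonals, and open immersions are the \'etale monomorphisms.

Finally, let $f$ be a closed immersion into $\stY\smallsetminus\stZ$ with $\stZ$ closed. The image of $f$ is $\pi_Y^{-1}(g(X))$, so $g$ factors through the open subspace $Y\smallsetminus\pi_Y(\stZ)$. Over this subspace $f$ is a closed immersion, and hence so is $g$.
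\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Consider \'etale maps $Y'\to Y$ and $X'\to X\times_YY'$ from affine schemes, and the induced morphisms $f'\colon\stX\times_XX'\to\stY\times_YY'$. The map $\rho$, the special points, the inertia and the cotangent complex for $f'$ are pulled back from those for $f$, and residual gerbes change by separable field extensions. So $f$ is strong, or satisfies one of the conditions in (i)--(iii) or (2), exactly when all the $f'$ do. For the criterion we may therefore assume that we are in the affine case.

A strong morphism satisfies (i) by \S\ref{SS:special}. It satisfies (ii) because $\varphi$ is an isomorphism for any base change of a morphism of algebraic spaces. The criterion and statement (3) now follow from Proposition~\ref{P:cotangent}. Statement (1) holds because the fibers of a coarse moduli space have a single point. Statement (2) is Lemma~\ref{L:reduced}; in (a) and (b) the fibers are even regular.

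The properties in (a)--(c) descend by Propositions~\ref{P:properties}, \ref{P:regular} and~\ref{P:lci}.
\end{proof}

\section{Regular immersions and local complete intersections}\label{S:lci}

In this section we descend the three remaining properties.

\subsection{Descent of regular immersions}
Let $J=(a_1,\dots,a_n)\subseteq A$. The sequence $a$ is \emph{Koszul-regular} if its Koszul complex has no homology in positive degrees. It is \emph{quasi-regular} if the evaluation maps
\[
(A/J)[T_1,\dots,T_n]_d\to A/J^{d+1},\qquad F\mapsto F(a),
\]
on forms of degree $d$ are injective for all $d$. The Koszul complex and these maps commute with arbitrary base change. An immersion is Koszul-regular or quasi-regular if it is smooth-locally cut out by such a sequence. By the end of the proof of Proposition~\ref{P:properties}, it suffices to treat closed immersions.

\begin{proposition}\label{P:regular}
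Let $\stY\to Y=\Spec A$ be a good moduli space, let $f$ be the base change of $g\colon\Spec A/J\to Y$, and let $y\in V(J)$. If $f$ is Koszul-regular (resp.\ quasi-regular) near $y_0$, then so is $g$ near $y$.
\end{proposition}
\begin{proof}
By \S\ref{SS:special}, anything that holds near $y_0$ holds on all of $\stY$ after shrinking $Y$. Let $\sI=J\sO_\stY$. Since $J$ generates $i_{y_0}^*\sI$, there are $a_1,\dots,a_n\in J$ that restrict to a basis of it. After shrinking $Y$, the morphism $f$ has the property everywhere, and the $a_i$ generate $\sI$ and form a basis of the vector bundle $\sI/\sI^2$. Then $A/(a)\to A/J$ is injective by Lemma~\ref{L:presentation}(i), so $J=(a)$.

Locally at a point of $V(JA')$, the ideal $JA'$ is generated by a Koszul-regular (resp.\ quasi-regular) sequence. That sequence is another basis of the conormal module, so near the point it differs from $a$ by an invertible matrix. Hence $a$ is Koszul-regular (resp.\ quasi-regular) in $A'$, the conditions being automatic away from $V(JA')$. By Lemma~\ref{L:presentation}(i), the same holds in $A$.
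\end{proof}

\subsection{Descent of lci morphisms}
A finitely presented morphism of affine schemes is a \emph{local complete intersection} (lci) if one, equivalently every, closed immersion into a relative affine space $\Aff^n$ is Koszul-regular.

For a local homomorphism $C\to D$ of noetherian local rings one uses instead a \emph{Cohen factorization} $C\to R\twoheadrightarrow\widehat D$. Here $R$ is a complete noetherian local ring, flat over $C$ with regular closed fiber. Such factorizations exist~\cite[Thm.~1.1]{AFH}. The homomorphism is lci at the closed point if $\ker(R\to\widehat D)$ is generated by a regular sequence for one, equivalently every, Cohen factorization~\cite[\S1]{avramov}. Both notions are smooth-local and so extend to stacks.

\begin{proposition}\label{P:lci}
In the setting of Theorem~\ref{T:main}, if $f$ is strong and lci, then $g$ is lci.
\end{proposition}
\begin{proof}
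We may assume that we are in the affine case. If $f$ is of finite presentation, then so is $g$, and we apply Proposition~\ref{P:regular} to a closed immersion $X\to\Aff^n_Y$.

In the noetherian case, let $x\in X$ and $y=g(x)$, and choose a Cohen factorization $A_y\to R\to R/J=\widehat{B_x}$. Take $u\in U$ as in Lemma~\ref{L:presentation}(ii) and a point $v$ of $\Spec(\kappa(u)\otimes_{\kappa(y)}\kappa(x))$. Let $R'$ and $B'$ be the local rings of $A'\otimes_AR$ and $A'\otimes_AB$ at $v$. They are noetherian by Lemma~\ref{L:noetherian}. The map $A'_u\to R'$ is flat. Its closed fiber is a localization of $\kappa(u)\otimes_{\kappa(y)}R/\mathfrak m_yR$, hence regular. Moreover, $R'/JR'$ and $B'$ have the same completion. So $A'_u\to\widehat{R'}\to\widehat{B'}$ is a Cohen factorization.

Since $f$ is lci, $J\widehat{R'}$ is generated by a regular sequence, and hence so is $JR'$. The point $v$ lies above the closed point of $\stY\times_Y\Spec R$. By Proposition~\ref{P:regular}, $J$ is generated by a Koszul-regular sequence, and in the noetherian local ring $R$ such a sequence is regular.
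\end{proof}

\end{document}
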